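\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Dim}{\mathrm{Dim}}
\newcommand{\uh}{\upharpoonright}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\anc}{\mathrm{anc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Optimal bounds on advice for extracting randomness\\ from infinite sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miller showed that Turing reductions cannot always increase the effective Hausdorff dimension of an infinite sequence, and Greenberg and Miller showed that a sequence of dimension $1$ need not compute a Martin-L\"of random one. For finite strings, a constant amount of advice makes extraction possible, and Bienvenu, Csima and Harrison-Trainor found the exact trade-off. We determine how much advice is needed for infinite sequences. Let $h$ be computable and nondecreasing, and allow the first $n$ output bits to depend on the first $h(n)$ bits of an arbitrary advice sequence. Dimension $1$ can be extracted from every sequence of positive dimension if and only if $\sum 2^{-h(n)}/n$ converges. When this series diverges, there are sequences of every rational dimension in $(0,1)$ whose dimension cannot be increased at all. Martin-L\"of randomness can be extracted from every sequence of positive dimension if and only if $\sum 2^{-h(n)}/\log n$ converges. When this series diverges, even a source of dimension $1$ may not suffice.
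\end{abstract}

\section{Introduction}

The prefix-free Kolmogorov complexity $K(\sigma)$ measures how many bits it takes to describe a binary string $\sigma$. An infinite binary sequence $X$ is \emph{Martin-L\"of random} if its prefixes are incompressible, that is, $K(X\uh n)\geq n-O(1)$. Partial randomness is measured by the effective Hausdorff and packing dimensions,
\[
\dim(X)=\liminf_{n\to\infty}\frac{K(X\uh n)}{n},\qquad
\Dim(X)=\limsup_{n\to\infty}\frac{K(X\uh n)}{n}.
\]
The word \emph{dimension} on its own will refer to the first. For example, inserting a zero after each bit of a random sequence gives a sequence of dimension $1/2$, and deleting those zeros recovers the randomness. Reimann and Terwijn asked whether the randomness in a sequence of positive dimension can always be recovered, at least in part (see~\cite{Miller} for the history). Two theorems say that it cannot.

\begin{theorem}[Miller~\cite{Miller}]\label{thm:miller}
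For each rational $\alpha\in(0,1)$, some sequence of dimension $\alpha$ computes no sequence of larger dimension.
\end{theorem}

\begin{theorem}[Greenberg and Miller~\cite{GM}]\label{thm:gm}
Some sequence of dimension $1$ computes no Martin-L\"of random sequence.
\end{theorem}

Hudelson~\cite{Hudelson} extended these results to finer bounds on complexity. The sequence in Theorem~\ref{thm:gm} can be taken to compute no Kurtz random sequence~\cite{KM}, or, by recent work, to have minimal Turing degree~\cite{Coding}. Packing dimension behaves better. If positive, it can be raised arbitrarily close to $1$~\cite{FHPVW,BDS}, although Conidis~\cite{Conidis} showed that $1$ itself may be out of reach.

For finite strings, a little advice removes the obstacle. Fortnow, Hitchcock, Pavan, Vinodchandran and Wang~\cite{FHPVW} showed that a constant number of advice bits raises any positive rate $K(\sigma)/|\sigma|$ to any rate below $1$. Zimand~\cite{Zimand11}, using work of Vereshchagin and Vyugin~\cite{VV}, bounded the possible gain, and showed that any unbounded amount of advice gives rate $1-o(1)$. Bienvenu, Csima and Harrison-Trainor then found the exact gain. They count the possible values of the advice, each of which gives one map.

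\begin{theorem}[Bienvenu, Csima and Harrison-Trainor~\cite{BCH}]\label{thm:bch}
Let $k\geq2$ and $\alpha,\beta\in(0,1)$. Strings of rate at least $\alpha$ can be turned, by $k$ total computable maps with a common output length, into lists containing a string of rate at least $\beta$ if and only if $\beta<k\alpha/(1+(k-1)\alpha)$.
\end{theorem}

(We refer to~\cite{BCH} for the conventions on lengths and additive constants.) The aim of this paper is to find the exact price of extraction in the setting where the question began, that of infinite sequences. By Theorems~\ref{thm:miller} and~\ref{thm:gm}, finite advice is not enough. The question is therefore how quickly the advice has to be supplied.

\begin{definition}\label{def:advice}
An \emph{advice bound} is a computable nondecreasing function $h\colon\N\to\N$. We write $Y\leq_h X$ if there are an oracle machine $\Phi$ and a binary sequence $A$ such that
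\[
\Phi^X(n,A\uh h(n))=Y\uh n\qquad\text{for all }n.
\]
\end{definition}

The advice $A$ may depend on $X$ in any way. The machine may read as much of $X$ as it likes, and it need not halt on other oracles or on other advice. For bounded $h$, the relation $\leq_h$ is Turing reducibility. Our first result shows that, as $h$ grows, we pass directly from no gain in dimension to the largest possible gain.

\begin{theorem}\label{thm:dim}
Let $h$ be an advice bound.
\begin{enumerate}
\item[(i)] If $\sum_{n\geq1}2^{-h(n)}/n<\infty$, then for every $X$ with $\dim(X)>0$ there is $Y\leq_h X$ with $\dim(Y)=1$.
\item[(ii)] Otherwise, for every rational $\alpha\in(0,1)$ there is $X$ with $\dim(X)=\alpha$ such that $\dim(Y)\leq\alpha$ for all $Y\leq_h X$.
\end{enumerate}
\end{theorem}

Our second result locates the threshold for full randomness.

\begin{theorem}\label{thm:ml}
Let $h$ be an advice bound.
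\begin{enumerate}
\item[(i)] If $\sum_{n\geq2}2^{-h(n)}/\log n<\infty$, then for every $X$ with $\dim(X)>0$ there is a Martin-L\"of random $Y\leq_h X$.
\item[(ii)] Otherwise, there is $X$ with $\dim(X)=1$ such that no $Y\leq_h X$ is Martin-L\"of random.
\end{enumerate}
\end{theorem}

Logarithms are in base $2$. Thus Miller's theorem survives $\log\log n+\log\log\log n$ bits of advice, and the theorem of Greenberg and Miller survives $\log n+\log\log\log n$ bits. In either case, doubling the last term makes extraction possible from every source of positive dimension. The targets between dimension $1$ and randomness obey the same kind of law.

\begin{theorem}\label{thm:general}
Let $h$ be an advice bound. Let $g$ be a computable nondecreasing function with positive integer values, such that $\log n\leq g(n)\leq n$ for $n\geq1$ and $g(2n)=O(g(n))$. The following are equivalent.
\begin{enumerate}
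\item[(a)] For every $X$ with $\dim(X)>0$ there is $Y\leq_h X$ with $K(Y\uh n)\geq n-o(g(n))$.
\item[(b)] $\sum_n 2^{-h(n)}/g(n)<\infty$.
\end{enumerate}
\end{theorem}

All the negative results come from one construction (Theorem~\ref{thm:measure}). It produces a measure under which countably many partial computations have compressible outputs, and it controls where in the source the cost of each compression appears. As in~\cite[Lemma~4.1]{BCH}, we wait until a computation has halted on a noticeable part of the source and then favour some of its values. We choose those values by a vertex argument in the style of Beck and Fiala~\cite{BF}, which leaves the distribution of short prefixes exactly as it was. This also gives short proofs of Theorems~\ref{thm:miller} and~\ref{thm:gm}, and a stronger form of Conidis's theorem (Corollary~\ref{cor:packing}).

The positive parts of Theorems~\ref{thm:dim} and~\ref{thm:general} use familiar tools: random hypergraphs as in~\cite{BCH}, blocks of geometrically growing length as in~\cite{Zimand10}, and the reuse of a seed on successive blocks, which is standard for the block sources of~\cite{CG}. There the reduction is total and almost every advice sequence works. The same method yields randomness when $\sum2^{-h(n)}$ converges. To gain the extra factor $\log n$ in Theorem~\ref{thm:ml}(i) we use a partial reduction, which tries a new candidate only after the previous one has failed.

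We make no claim of efficiency. In particular, we do not settle the question from~\cite{BCH} of whether the bound in Theorem~\ref{thm:bch} can be attained in polynomial time.

\section{Kolmogorov Complexity}

We use~\cite{DH} as a general reference. We write $[\sigma]$ for the set of sequences extending $\sigma$, $\lambda$ for the uniform measure, and $\lambda(F\mid\sigma)$ for $\lambda(F\cap[\sigma])/\lambda([\sigma])$. When measuring a set of strings we identify it with the open set it generates. The empty string is $\epsilon$. A \emph{martingale} is a nonnegative function $d$ on strings with $2d(\sigma)=d(\sigma0)+d(\sigma1)$. Recall that $K$ is computably approximable from above and that $\sum_\sigma2^{-K(\sigma)}\leq1$. We need three standard facts.

\begin{fact}\label{fact:ce}
If the sets $R_i$, $i\geq1$, are uniformly c.e.\ and $|R_i|\leq2^{r_i}$ for a computable sequence of integers $r_i$, then $K(y)\leq r_i+2\log i+O(1)$ for $y\in R_i$.
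\end{fact}
\begin{proof}
Give a self-delimiting code for $i$, then the position of $y$ in the enumeration of $R_i$.
\end{proof}

\begin{fact}\label{fact:mass}
If $\nu$ is any Borel probability measure on sequences, then $\nu$-almost every $X$ satisfies $K(X\uh n)\geq-\log\nu([X\uh n])-O(1)$.
\end{fact}
\begin{proof}
The cylinders with $\nu([\sigma])<2^{-K(\sigma)-c}$ have total measure at most $2^{-c}$.
\end{proof}

\begin{fact}\label{fact:stage}
Suppose a computable nondecreasing sequence of rationals tends to $\gamma\in[0,N]$, where $N\geq1$. Given the sequence and $m$, a further $m+\log N+O(1)$ bits suffice to compute a stage at which the sequence is within $2^{-m}$ of $\gamma$.
\end{fact}
\begin{proof}
Give the largest multiple of $2^{-m}$ strictly below $\gamma$, and wait until it is exceeded.
\end{proof}

\section{Characterization of the advice needed for dimension}

In Section~\ref{sec:hyper} we build reductions from hypergraphs. In Section~\ref{sec:pos} we use them to prove Theorem~\ref{thm:dim}(i), and in Section~\ref{sec:neg} we prove Theorem~\ref{thm:dim}(ii). Theorem~\ref{thm:general} is obtained along the way.

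\subsection{Translating the problem: hypergraphs over the advice tree}\label{sec:hyper}

For all the positive results we may assume that $h(0)=0$ and $h(n)\leq2\log n$ for $n\geq1$. Indeed, truncating $h$ in this way adds only $O(n^{-2})$ to the terms of our series.

Fix a rational $\alpha>0$, which will be a lower bound on the dimension of the source, and a power of two $L\geq\max(2^{200},20/\alpha)$. Put $n_0=0$ and $n_j=L^j$ for $j\geq1$. \emph{Block $j$} of a sequence consists of the bits in positions $n_{j-1},\ldots,n_j-1$.

Let $1=k_0\leq k_1\leq\cdots$ be a computable sequence of powers of two with $k_j\leq n_j^2$ for $j\geq1$. A \emph{node of level $j$} is one of the $k_j$ cylinders $[a]$ with $|a|=\log k_j$, tagged with its level. Nodes are sets of advice sequences. A node $v$ of level $j\geq1$ lies in a unique node $v^-$ of level $j-1$, its \emph{parent}.

An \emph{edge of level $j$} is a map $\omega$ assigning a string of length $n_j-n_{j-1}$ to each node of level $j$. It is a hyperedge of a $k_j$-partite hypergraph, and it proposes one output block for each value of the advice. A \emph{table of level $j$} is a binary string of length $2^{2n_j}$. Tables will describe tests for edges.

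\begin{lemma}\label{lem:hyper}
Suppose that to each table $\tau$ of each level $j\geq1$ we computably assign a set $\Bad_j(\tau)$ containing at most a fraction $2^{-n_{j+1}}$ of the edges of level $j$. There is a computable map $E$, sending strings of length $n_{j+1}$ to edges of level $j$, with the following property. If $\dim(X)>\alpha$, then for all large $j$ and all tables $\tau$ of level $j$ with $K(\tau)\leq10n_j$,
\[
E(X\uh n_{j+1})\notin\Bad_j(\tau).
\]
\end{lemma}
\begin{proof}
Let $M=2^{2n_j}$, and choose the edges $E(x)$ uniformly and independently. For a fixed $\tau$, the probability that at least $M$ strings are sent into $\Bad_j(\tau)$ is at most
\[
\binom{2^{n_{j+1}}}{M}2^{-n_{j+1}M}\leq\frac1{M!}<2^{-M}.
\]
There are $2^M$ tables, so for some choice of $E$ this happens for no table. We find such a choice by exhaustive search. If $E(x)\in\Bad_j(\tau)$ and $K(\tau)\leq10n_j$, then $x$ is determined by $\tau$ and an index below $M$, so $K(x)\leq12n_j+O(1)$. But $K(X\uh n_{j+1})\geq\alpha Ln_j\geq20n_j$ for large $j$.
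\end{proof}

It is enough to define $\Bad_j$ for large $j$ and for tables in a prescribed format, and to let it be empty otherwise. Given $E$ and $X$, we attach a string $z_v$ of length $n_j$ to each node $v$ of level $j$. The root receives $\epsilon$, and
\[
z_v=z_{v^-}\,\omega(v),\qquad\text{where }\omega=E(X\uh n_{j+1}).
\]
Note that $X\uh n_j$ determines the strings attached to all nodes of level less than $j$. For an advice sequence $A$, let $Y_A$ be the union of the $z_v$ over the nodes containing $A$.

\subsection{The positive case: averaging over the advice}\label{sec:pos}

Take $k_j=2^{h(n_{j-1})}$ for $j\geq1$. Then $Y_A\leq_h X$ for every $A$, by a single total reduction. The next theorem gives the implication from (b) to (a) in Theorem~\ref{thm:general}. With $g(n)=\max(1,n)$ it gives Theorem~\ref{thm:dim}(i).

\begin{theorem}\label{thm:average}
The map $E$ can be chosen so that the following hold whenever $\dim(X)>\alpha$.
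\begin{enumerate}
\item[(1)] If $g\geq1$ is nondecreasing and unbounded and $\sum2^{-h(n)}/g(n)<\infty$, then for almost every $A$ we have $K(Y_A\uh n)\geq n-o(g(n))$.
\item[(2)] If $\sum2^{-h(n)}<\infty$, then $Y_A$ is Martin-L\"of random for almost every $A$.
\end{enumerate}
\end{theorem}
\begin{proof}
Read a table of level $j$ as a function $\tau(v,y)$ of a node $v$ of level $j$ and a block $y$, whose values are positive multiples of $2^{-n_j}$ bounded by $2^{n_j+2}$. Such a function fits in $2^{2n_j}$ bits. Let $\bar\tau(v)$ be its mean over $y$. Let $\Bad_j(\tau)$ consist of the edges with
\[
\prod_v\frac{\tau(v,\omega(v))}{\bar\tau(v)}\geq2^{n_{j+1}}.
\]
For a random edge the product has mean $1$, so Lemma~\ref{lem:hyper} applies by Markov's inequality.

Consider the martingale
\[
d(z)=1+\sum_\sigma2^{|\sigma|-K(\sigma)}\lambda([\sigma]\mid z).
\]
We have $1\leq d(z)\leq2^{|z|+1}$, and $\log d(z)\geq|\sigma|-K(\sigma)$ for every prefix $\sigma$ of $z$. The coefficient of $2^{-K(\sigma)}$ in $d(z)$ is at most $2^{|z|}$. Applying Fact~\ref{fact:stage} to $\sum2^{-K(\sigma)}$, we see that $2n_j+O(1)$ bits let us approximate $d$ from below to within $2^{-n_j}$ on all strings of length $n_j$. With $X\uh n_j$ as well, we can compute a table such that
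\[
d(z_{v^-}y)\leq\tau(v,y)\leq d(z_{v^-}y)+2^{1-n_j}.
\]
For large $j$ it has $K(\tau)\leq10n_j$, and $\bar\tau(v)\leq(1+2^{1-n_j})d(z_{v^-})$.

Let $e_j$ be the mean of $\log d(z_v)$ over the nodes of level $j$. Since $E(X\uh n_{j+1})$ is not bad for this table, $e_j\leq e_{j-1}+n_{j+1}/k_j+2^{2-n_j}$ for large $j$. Hence
\begin{equation}\label{eq:mean}
\int\max_{n\leq n_J}\big(n-K(Y_A\uh n)\big)^+\,d\lambda(A)\ \leq\ e_J\ \leq\ O(1)+\sum_{j=1}^{J}\frac{n_{j+1}}{k_j}.
\end{equation}
For any nondecreasing $g\geq1$ and any $j\geq2$, monotonicity gives
\begin{equation}\label{eq:condense}
\frac{n_{j+1}}{k_j\,g(n_{j-1})}\leq2L^2\sum_{n_{j-2}<n\leq n_{j-1}}\frac{2^{-h(n)}}{g(n)}.
\end{equation}
In case (2), taking $g=1$ shows that~\eqref{eq:mean} is bounded. So $\sup_n(n-K(Y_A\uh n))$ is finite almost everywhere.

In case (1), fix $\varepsilon>0$. For large $r$, let $J(r)$ be the largest $j$ with $g(n_{j-1})<2^{r+1}$. Every $n$ with $2^r\leq g(n)<2^{r+1}$ is at most $n_{J(r)}$. So the probability that one of these $n$ has $n-K(Y_A\uh n)\geq\varepsilon g(n)$ is at most $e_{J(r)}/(\varepsilon2^r)$. By~\eqref{eq:mean} and~\eqref{eq:condense},
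\[
\sum_r2^{-r}e_{J(r)}\leq O(1)+4\sum_j\frac{n_{j+1}}{k_j\,g(n_{j-1})}<\infty.
\]
The Borel--Cantelli lemma, applied for each rational $\varepsilon$, finishes the proof.
\end{proof}

\subsection{The negative case: reweighting the source}\label{sec:neg}

The basic step concentrates a function on few values while preserving many prescribed averages.

\begin{lemma}\label{lem:vertex}
Let $b,c\in\N$. Suppose we are given $N$ rational linear equations in unknowns $w(y)$, $y\in\{0,1\}^{b+c}$, which are satisfied by $w\equiv1$. We can compute a rational solution with $0\leq w\leq2^c$ that has at most $2^b+N+1$ nonzero values.
\end{lemma}
\begin{proof}
Add the equation $\sum_yw(y)=2^{b+c}$, and take a vertex of the nonempty polytope of solutions with $0\leq w\leq2^c$. At most $N+1$ coordinates of a vertex lie strictly between $0$ and $2^c$, since otherwise those coordinates could be perturbed in two opposite directions. By the added equation, at most $2^b$ coordinates equal $2^c$.
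\end{proof}

The next theorem says that compressing an output from $b+c$ bits to about $b$ bits costs the source at most $c$ bits, none of which come from its first $b$ bits. Moreover, the costs of different outputs simply add up.

\begin{theorem}\label{thm:measure}
Let $(b_i)_{i\geq1}$ and $(c_i)_{i\geq1}$ be computable sequences of natural numbers, with $(b_i)$ nondecreasing and unbounded. Let $(\psi_i)$ be a computable sequence of oracle machines, where $\psi_i(X)$ is a string of length $b_i+c_i$ whenever it is defined. There are a probability measure $\nu$ and a constant $d$ such that:
\begin{enumerate}
\item[(1)] for every string $\rho$, $\nu([\rho])\leq2^{-|\rho|+S(|\rho|)}$, where $S(n)=\sum_{i\,:\,b_i<n}c_i$;
\item[(2)] for $\nu$-almost every $X$ and all but finitely many $i$, either $\psi_i(X)$ is undefined or
\[
K(\psi_i(X))\leq b_i+9\log i+d.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
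We describe a computable process. It maintains a probability measure $\mu$, whose density with respect to $\lambda$ is a rational function value determined by finitely many bits. For each $i$ it also maintains a clopen set $P_i$ of oracles already treated for $\psi_i$, and a finite set $R_i$ of strings. At the start $\mu=\lambda$ and all these sets are empty. The compression that may still affect length $n$ is recorded by
\[
W_n(X)=\prod_{i\,:\,b_i<n,\ X\notin P_i}2^{c_i}.
\]

\medskip\noindent\textbf{The process.}
Each stage $s$ visits one index $i$, and each index is visited infinitely often. Let $D$ be the clopen set of $X\notin P_i$ on which $\psi_i$ halts within $s$ steps. If $\mu(D)\leq i^{-2}$, nothing happens. Otherwise $i$ \emph{acts}, as follows. For weights $w(y)$ on strings of length $b_i+c_i$, let $\mu'$ be obtained from $\mu$ by multiplying its density at each $X\in D$ by $w(\psi_i(X))$. Impose the equations
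\begin{align}
\mu'([\rho])&=\mu([\rho])&&\text{for }|\rho|=b_i,\label{eq:c1}\\
\int_{[\rho]}W_{|\rho|}\,d\mu'&=\int_{[\rho]}W_{|\rho|}\,d\mu&&\text{for }|\rho|\leq b_i,\label{eq:c2}\\
\mu'(P_{l})&=\mu(P_{l})&&\text{for }l\leq i^2.\label{eq:c3}
\end{align}
These are fewer than $3\cdot2^{b_i}+i^2$ linear equations, and $w\equiv1$ satisfies them. Lemma~\ref{lem:vertex} gives a solution with $0\leq w\leq2^{c_i}$ and support of size at most $5i^22^{b_i}$. We replace $\mu$ by $\mu'$, add $D$ to $P_i$, and add the support of $w$ to $R_i$. By~\eqref{eq:c1}, $\mu'$ is a probability measure, and so $\mu'(D)=\mu(D)$.

\medskip\noindent\textbf{Index $i$ acts at most $i^5$ times.}
Each action of $i$ raises $\mu(P_i)$ by more than $i^{-2}$. By~\eqref{eq:c3}, the only other actions that change $\mu(P_i)$ are those of indices $l<\sqrt i$. By induction, the number of actions of $i$ is at most
\[
i^2\Big(1+\sum_{l<\sqrt i}l^5\Big)\leq i^5.
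\]
Hence $|R_i|\leq5i^72^{b_i}$ in the limit. By Fact~\ref{fact:ce}, every $y\in R_i$ has $K(y)\leq b_i+9\log i+O(1)$.

By~\eqref{eq:c1}, $\mu([\rho])$ is changed only by the finitely many indices with $b_i<|\rho|$. It is therefore eventually constant. The final values define a probability measure $\nu$.

\medskip\noindent\textbf{Proof of (1).}
Let $n=|\rho|$. The quantity $\int_{[\rho]}W_n\,d\mu$ starts at $2^{-n+S(n)}$, and we claim that it never increases. If $i$ acts and $n\leq b_i$, then $W_n$ does not involve $P_i$, and~\eqref{eq:c2} applies. If $n>b_i$, then on $D$ the function $W_n$ is divided by $2^{c_i}$ while the density is multiplied by at most $2^{c_i}$, and outside $D$ neither changes. This proves the claim, and (1) follows because $W_n\geq1$.

\medskip\noindent\textbf{Proof of (2).}
Consider the final sets $P_i$ and $R_i$. An action never gives mass to a null set, so the clopen set $\{X\in P_i:\psi_i(X)\notin R_i\}$ is $\nu$-null. Let $D$ be any clopen subset of $\mathrm{dom}(\psi_i)\setminus P_i$. By compactness, $\psi_i$ halts on $D$ in a bounded number of steps. Since $i$ stops acting, $\mu(D)\leq i^{-2}$ at all late visits to $i$, and so $\nu(D)\leq i^{-2}$. The set $\mathrm{dom}(\psi_i)\setminus P_i$ is an increasing union of such clopen sets. Therefore $\psi_i(X)$ is defined and outside $R_i$ with $\nu$-probability at most $i^{-2}$. Now apply the Borel--Cantelli lemma.
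\end{proof}

Each $\psi_i$ can be used to defeat one advice string of length $h(n)$, which accounts for a fraction $2^{-h(n)}$ of all advice sequences. If the relevant series diverges, finitely many such steps defeat them all.

\begin{proposition}\label{prop:schedule}
Let $h$ be an advice bound, and let $c$ be a computable nondecreasing function from the positive integers to themselves with $\sum2^{-h(n)}/c(n)=\infty$. There is an $X$ with
\[
\dim(X)\geq\liminf_{n\to\infty}\frac{n}{n+c(n)}
\]
such that every $Y\leq_h X$ satisfies $K\big(Y\uh(n+c(n))\big)\leq n+9\log n+O(1)$ for infinitely many $n$.
\end{proposition}
\begin{proof}
We divide the indices into consecutive rounds $r=1,2,\ldots$. Each round is devoted to one oracle machine, and each machine has infinitely many rounds. Put $b_1=1$, and for $i$ in round $r$ put
\[
c_i=c(b_i),\qquad m_i=b_i+c_i,\qquad b_{i+1}=b_i+rc_i.
\]
A round ends when the sum of $2^{-h(m_i)}$ over its indices reaches $1$. This must happen, since if round $r$ contained all $i\geq i_0$, we would have
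\[
\sum_{i\geq i_0}2^{-h(m_i)}\geq\sum_{i>i_0}2^{-h(b_i)}\geq\frac1r\sum_{n\geq b_{i_0+1}}\frac{2^{-h(n)}}{c(n)}=\infty.
\]
The lengths $h(m_i)$ are nondecreasing. Working from left to right, we can therefore choose strings $a_i$ of length $h(m_i)$ so that the cylinders $[a_i]$ of each round partition the space of advice sequences. If the round of $i$ is devoted to $\Phi$, let $\psi_i(X)=\Phi^X(m_i,a_i)$, treating outputs of the wrong length as undefined.

Let $\nu$ be given by Theorem~\ref{thm:measure}, and choose $X$ satisfying both part (2) of that theorem and Fact~\ref{fact:mass}. Suppose that $Y\leq_h X$ via $\Phi$ and $A$. Each round devoted to $\Phi$ contains an $i$ such that $a_i$ is a prefix of $A$, and then $\psi_i(X)=Y\uh m_i$. As $i\leq b_i$, this gives the claim about $Y$.

It remains to bound $\dim(X)$. Since the round number tends to infinity, $\sum_{l<i}c_l=o(b_i)$. For $b_i<n\leq b_{i+1}$, apply part (1) of the theorem to both $X\uh b_i$ and $X\uh n$. We get
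\[
-\log\nu([X\uh n])\geq\max(b_i,\,n-c_i)-o(n)\geq\frac{b_i}{b_i+c_i}\,n-o(n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}(ii)]
Use $c(n)=\lceil(1/\alpha-1)n\rceil$. Then $\dim(X)\geq\alpha$, and $\dim(Y)\leq\alpha$ for all $Y\leq_h X$. This includes $Y=X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}, (a) implies (b)]
Suppose that (b) fails, and use $c=10g$. Then $\dim(X)\geq1/11$. For each $Y\leq_h X$ there are infinitely many $n$ such that $m=n+10g(n)$ satisfies $K(Y\uh m)\leq m-g(n)+O(1)$. Since $m\leq11n$, we have $g(m)=O(g(n))$, so (a) fails.
\end{proof}

Conidis's theorem concerns a source of positive packing dimension. By compressing each output slightly at every scale, we get the same conclusion for a much better source.

\begin{corollary}\label{cor:packing}
For every $\varepsilon>0$, some $X$ with $\dim(X)\geq1-\varepsilon$ computes no $Y$ with $\Dim(Y)=1$.
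\end{corollary}
\begin{proof}
Take $\varepsilon<1$ rational. Use one index for each pair $0\leq e\leq j$, listed in order of $j$. For this index let $b=2^j$ and $c=\lfloor\varepsilon2^{j-e-2}\rfloor$, and let $\psi(X)$ be the first $b+c$ bits computed from $X$ by the $e$th Turing functional. Then $S(n)\leq\varepsilon n$, so $\nu$-almost every $X$ has $\dim(X)\geq1-\varepsilon$. For almost every $X$, if the $e$th functional computes $Y$, then for $2^{j+1}\leq n<2^{j+2}$ we also have
\[
K(Y\uh n)\leq n-c+O(\log n)\leq(1-\varepsilon2^{-e-4})n+O(\log n).\qedhere
\]
\end{proof}

\section{Characterization of the advice needed for randomness}

The negative case is already in hand.

\begin{proof}[Proof of Theorem~\ref{thm:ml}(ii)]
Apply Proposition~\ref{prop:schedule} with $c(n)=10\lceil\log(n+1)\rceil$. Then $\dim(X)=1$, and $m-K(Y\uh m)$ is unbounded above for every $Y\leq_h X$.
\end{proof}

For the rest of the section, assume that $\sum2^{-h(n)}/\log n<\infty$. In Section~\ref{sec:maps} we construct maps $\Theta_t$ whose values avoid the nonrandom sequences discovered by time $t$, and which seldom change. We will follow one advice sequence $A$ until $\Theta_t(Y_A)$ changes, and then move to the right in the advice tree. To exhaust the advice, a source must make many candidates fail \emph{in the correct order}. Informally, the order of $N$ failures costs about $\log N$ bits per failure, which explains the factor $\log n$. Section~\ref{sec:chains} proves the estimate we need, and Section~\ref{sec:choose} gives the reduction.

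\subsection{Sampling from a shrinking set}\label{sec:maps}

Let $V=\bigcup\{[\sigma]:K(\sigma)\leq|\sigma|-2\}$. It has measure at most $1/4$ and contains every nonrandom sequence. Following an idea of Ku\v{c}era~\cite{Kucera}, we enlarge it so that its complement is nowhere too thin. Enumerate $V$, and whenever the uncovered part of a cylinder $[z]$ has measure strictly between $0$ and $2^{-2|z|-3}$, cover $[z]$ as well. This takes finitely many steps at each stage, because $z$ must be shorter than some string already enumerated. It adds measure at most $\sum_z2^{-2|z|-3}=1/4$.

We obtain a computable increasing sequence of clopen sets $U_t$, with $U_0=\emptyset$, whose union contains $V$. Write $\mu_t(z)=\lambda([z]\setminus U_t)$. Then $\mu_t(\epsilon)\geq1/2$, and
\begin{equation}\label{eq:thick}
\mu_t(z)=0\quad\text{or}\quad\mu_t(z)\geq2^{-2|z|-3}.
\end{equation}

\begin{lemma}\label{lem:maps}
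There are uniformly computable maps $\Theta_t$, which send strings of length $n_{j+1}$ to strings of length $n_j$ and preserve the prefix relation, such that $\mu_t(\Theta_t(x))>0$ always, and the sets
\[
F_{t,j}=\{x\in\{0,1\}^{n_j}:\Theta_t(x)\neq\Theta_{t+1}(x)\}
\]
satisfy $\sum_t\lambda(F_{t,j})\leq12j$ for all $j\geq1$.
\end{lemma}
\begin{proof}
Output block $j$ will be determined by the preceding output $z$, of length $n_{j-1}$, and by input block $j+1$. Fix $z$. Regard the $M=2^{n_{j+1}-n_j}$ possible input blocks as balls and the possible output blocks $y$ as bins. For as long as $\mu_t(z)>0$, we keep the balls distributed among the bins, and $\Theta_t$ outputs the bin of the input ball. The \emph{load} of a bin is the fraction of the balls in it. Its \emph{target} is $q_t(y)=\mu_t(zy)/\mu_t(z)$.

At time $0$ the balls are spread evenly. To pass from $t$ to $t+1$, first remove balls, one at a time, from any bin whose load exceeds $q_{t+1}(y)+2/M$. Then empty the bins with $q_{t+1}(y)=0$. Each removed ball goes to a bin whose load is below its new target. Such a bin exists because the loads and the targets both sum to $1$.

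Bins with target zero are empty, so $\mu_t(\Theta_t(x))>0$. By~\eqref{eq:thick}, every other bin has load at most $q_t(y)+2/M\leq(1+2^{-j})q_t(y)$. Multiplying over blocks, the probability that the output on a uniform input begins with $z$ is at most $3\mu_t(z)/\mu_t(\epsilon)\leq6\mu_t(z)$.

We now count the moves for a fixed $z$. Let $f_t$ and $f'_t$ be the fractions of the balls moved in the two phases of the passage from $t$ to $t+1$. Consider
\[
\Psi_t=\sum_y\big(\mathrm{load}_t(y)-q_t(y)-1/M\big)^+,
\]
so that $\Psi_0=0$. A move in the first phase lowers this sum by $1/M$, and a move in the second phase does not raise it. Since $q_{t+1}(y)\geq\mu_{t+1}(zy)/\mu_t(z)$, the change of targets raises it by at most $1-\mu_{t+1}(z)/\mu_t(z)$. It follows that
\[
\mu_t(z)f_t\leq\mu_t(z)(1+\Psi_t)-\mu_{t+1}(z)(1+\Psi_{t+1}),
\]
and so $\sum_t\mu_t(z)f_t\leq2^{-|z|}$. The second phase takes at most two balls from each bin in total, so $\sum_tf'_t\leq1$. Altogether, $\sum_t\mu_t(z)(f_t+f'_t)\leq2\cdot2^{-|z|}$.

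If $\Theta_t(x)$ and $\Theta_{t+1}(x)$ first differ in block $j$, they share the preceding output $z$, and the input ball has been moved. For uniform $x$ that ball is independent of $z$. The probability of this event, summed over $t$, is thus at most $6\sum_z2\cdot2^{-|z|}=12$. Summing over the blocks gives the lemma.
\end{proof}

\subsection{Failures in increasing order are rare}\label{sec:chains}

We use the construction of Section~\ref{sec:hyper} with a more regular sequence $(k_j)$. For $i\geq3$ let $\gamma_i=n_i2^{-h(n_{i-2})}$. The comparison used for~\eqref{eq:condense} gives $\sum\gamma_i/i<\infty$. For $j\geq1$ put
\[
\kappa_j=\max_{i\geq3}\gamma_i2^{-|i-j|}.
\]
Since $\gamma_i=O(i)$, this is a computable power of two, and $\kappa_j=O(j)$. Also $\kappa_j/\kappa_{j-1}\in[1/2,2]$. Bounding the maximum by a sum and using $i/j\leq1+|i-j|$, we get
\begin{equation}\label{eq:kappa}
\sum_j\kappa_j/j<\infty.
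\end{equation}
Set $k_0=k_1=k_2=1$, and $k_j=\max(1,n_j/\kappa_j)$ for $j\geq3$. This sequence is nondecreasing, and
\begin{equation}\label{eq:use}
\log k_j\leq h(n_{j-2})\qquad\text{for }j\geq2.
\end{equation}
From some level $j_*$ on we have $k_j=n_j/\kappa_j$, and the branching number $B_j=k_j/k_{j-1}$ lies in $[L/2,2L]$.

\begin{definition}
A \emph{chain} is a finite list of disjoint nodes $v_1,\ldots,v_s$, in left-to-right order, together with times $t_1<\cdots<t_s$, such that $z_{v_i}\in F_{t_i,j}$, where $j$ is the level of $v_i$. Its \emph{measure} is $\lambda(v_1\cup\cdots\cup v_s)$.
\end{definition}

\begin{lemma}\label{lem:chain}
The map $E$ can be chosen so that the following holds whenever $\dim(X)>\alpha$. For all large $J$, every chain whose nodes have levels in $(J/2,J]$ has measure
\[
O\Big(\frac1{\sqrt J}+\frac1J\sum_{j\leq J}\kappa_j\Big),
\]
where the implied constant depends only on $L$.
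\end{lemma}

The idea is that the children of a node must fail during disjoint intervals of time, and so must share their parent's chance of failure. To keep that chance from shrinking, the source has to favour a typical child by a factor of about $L$. Specifying the intervals, on the other hand, takes only a constant number of bits per child.

\begin{proof}
\textbf{Step 1: the choice of $E$.}
Let $j_*\leq j_0<j$. A \emph{label} for a node of level $i$ is a possibly empty set of consecutive integers in $\{1,\ldots,B_i\}$. A \emph{word} is a sequence $\Lambda=(\Lambda_{j_0+1},\ldots,\Lambda_j)$ of labels, one for each level. A labelling of the $B$ children of a node is \emph{ordered} if the maximum of each nonempty label is at most the minimum of every nonempty label to its right. In that case the sizes of the labels sum to at most $2B$. Such a labelling can be written in $4B$ bits: $B$ bits say which labels are nonempty, and $3B$ bits give the nondecreasing list of their endpoints, with increments in unary.

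For a set $Q$ of nodes of level $j$, let $\anc(Q)$ be the set of their ancestors of levels $j_0,\ldots,j-1$. A \emph{pattern} consists of a set $Q$ and an ordered labelling of the children of each node of $\anc(Q)$. Reading along paths, a pattern gives each $v\in Q$ a word $\Lambda^v$. Patterns have a prefix-free code of length at most $k_{j_0}+10L|\anc(Q)|$. Namely, mark the nodes of level $j_0$ that are in $\anc(Q)$. Then, for each node of $\anc(Q)$ in turn, mark its children that are in $Q\cup\anc(Q)$ and write its labelling.

Read a table of level $j$ as a number $j_0$ together with a function $\tau(v,\Lambda,y)$ of a node, a word and a block, taking values in $\{1,\ldots,2^{3n_j}\}$. There are at most $(4L^2+1)^j$ words, so this fits in $2^{2n_j}$ bits for large $j$. Let $\bar\tau(v,\Lambda)$ be the mean over $y$. Put $\omega$ in $\Bad_j(\tau)$ if some pattern satisfies
\begin{equation}\label{eq:bad}
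\prod_{v\in Q}\frac{\tau(v,\Lambda^v,\omega(v))}{\bar\tau(v,\Lambda^v)}\geq2^{\,n_{j+1}+k_{j_0}+10L|\anc(Q)|}.
\end{equation}
By the inequalities of Markov and Kraft, at most a fraction $2^{-n_{j+1}}$ of the edges are bad. Let $E$ be given by Lemma~\ref{lem:hyper}.

\medskip\noindent\textbf{Step 2: the tables.}
Fix $X$ and a large $J$. Let $j_0$ be least with $n_{j_0}\geq\sqrt J$, so that $n_{j_0}\leq L\sqrt J$. For a string $z$ and an interval $I\subseteq[0,\infty)$, define
\[
\phi(z,I)=\sum_{i=1}^{J}\sum_t\mathrm{length}\big(I\cap[t,t+1)\big)\cdot\lambda(F_{t,i}\mid z).
\]
This is additive in $I$ and a martingale in $z$. In particular $\phi(z,I)\leq2^{|z|}\phi(\epsilon,I)\leq12J^22^{|z|}$. For each $j\geq j_0$, Fact~\ref{fact:stage} gives an integer $T_j$ with $\phi(\epsilon,[T_j,\infty))\leq2^{-2n_j}$, computable from $J$, $j$ and $2n_j+O(\log J)$ further bits. Let $\phi_j(z,I)=\phi(z,I\cap[0,T_j))$. Then
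\begin{equation}\label{eq:trunc}
\phi(z,I)\leq\phi_j(z,I)+2^{-n_j}\qquad\text{when }|z|=n_j.
\end{equation}

We attach an interval $I(v,\Lambda)$ to each node $v$ of level $j\geq j_0$ and each word $\Lambda$. At level $j_0$ the word is empty and the interval is $[0,\infty)$. For $j>j_0$, let $\Lambda^-$ be $\Lambda$ without its last label. By a fixed effective rule, cut $I(v^-,\Lambda^-)$ at rational points into $B_j$ consecutive half-open \emph{cells}, possibly empty, on which $\phi_j(z_{v^-},\cdot)$ takes equal values. Let $I(v,\Lambda)$ be the union of the cells numbered by $\Lambda_j$. Now put
\begin{align*}
w(v,\Lambda)&=\phi_j(z_v,I(v,\Lambda))+2^{-n_j}&&(j\geq j_0),\\
\tau(v,\Lambda,y)&=\left\lceil B_j\,\frac{\phi_j(z_{v^-}y,\,I(v,\Lambda))+2^{-n_j}}{w(v^-,\Lambda^-)}\right\rceil&&(j>j_0).
\end{align*}
For large $J$ the values of $\tau$ are at most $2^{3n_j}$, so we have a table of level $j$. It is computable from $J$, $j$, $X\uh n_j$ and $T_{j_0},\ldots,T_j$, and hence $K(\tau)\leq10n_j$. By the martingale property, the choice of the cells and~\eqref{eq:trunc}, the mean over $y$ of the first term of the numerator is at most $|\Lambda_j|\,w(v^-,\Lambda^-)/B_j$. Also $B_j2^{-n_j}\leq2^{-n_{j-1}}\leq w(v^-,\Lambda^-)$. Therefore
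\[
\bar\tau(v,\Lambda)\leq|\Lambda_j|+2\leq2^{|\Lambda_j|+1}.
\]
In an ordered labelling, the product of these bounds over the children of one node is at most $2^{3B_j}\leq2^{6L}$. Since $j_0$ is large, the edge $E(X\uh n_{j+1})$ is not bad for $\tau$. By~\eqref{eq:bad}, every pattern of level $j>j_0$ thus satisfies
\begin{equation}\label{eq:budget}
\sum_{v\in Q}\log\tau_v\leq n_{j+1}+k_{j_0}+16L|\anc(Q)|,
\qquad\text{where }\tau_v=\left\lceil\frac{B_j\,w(v,\Lambda^v)}{w(v^-,(\Lambda^v)^-)}\right\rceil\geq1.
\end{equation}

\medskip\noindent\textbf{Step 3: what a chain requires.}
Take a chain with levels in $(J/2,J]$. Let $D$ be the union of its nodes, and let $p=\lambda(D)$. For any node $v$ with level in $[j_0,J]$, let $G_v$ be the smallest interval that contains $[t_i,t_i+1)$ whenever $v_i\subseteq v$. The intervals $G_v$ of siblings are disjoint, occur in left-to-right order, and lie in that of their parent.

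Label the nodes of levels $j_0+1,\ldots,J$ from the top down, giving $v$ the smallest label whose cells cover $G_v$. These labellings are ordered, and $G_v\subseteq I(v,\Lambda^v)$ for every $v$. With these labels fixed, \eqref{eq:budget} holds for every set $Q$ of nodes of a common level in $(j_0,J]$.

At a node of the chain we have $w\geq1$, by~\eqref{eq:trunc} and the definition of a chain. At its ancestor of level $j_0$ we have $\log w=O(\sqrt J)$. The ratios defining $\tau_v$ telescope along the path between the two. So for large $J$, the sum of $\log\tau_v$ along this path is at least
\[
(J/2-j_0)\log(L/2)-O(\sqrt J)\geq\tfrac13J\log L.
\]
Let $\delta_v=\lambda(D\cap v)/\lambda(v)$. Integrating over $D$, and using $\log\tau_v\geq0$, we obtain
\begin{equation}\label{eq:need}
\tfrac13\,pJ\log L\ \leq\sum_{j=j_0+1}^{J}\frac1{k_j}\sum_{v\text{ of level }j}\delta_v\log\tau_v.
\end{equation}

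\medskip\noindent\textbf{Step 4: what the source can supply.}
Fix a level $j$, apply~\eqref{eq:budget} to $Q=\{v:\delta_v>\theta\}$, and integrate over $\theta\in[0,1]$. With $v$ ranging over level $j$, this gives
\begin{equation}\label{eq:layers}
\sum_v\delta_v\log\tau_v\leq n_{j+1}+k_{j_0}+16L\sum_{i=j_0}^{j-1}\ \sum_{u\text{ of level }i}\ \max_{v\subseteq u}\delta_v.
\end{equation}
Let $s_j$ be the mean of $\delta_v^2$ over level $j$. Each $\delta_u$ is the mean of the $\delta_v$ with $v\subseteq u$. Hence the $s_j$ are nondecreasing in $[0,1]$, and $\sum_u\sum_{v\subseteq u}(\delta_v-\delta_u)^2=k_j(s_j-s_i)$, with $u$ ranging over level $i$. By the Cauchy--Schwarz inequality,
\[
\sum_u\max_{v\subseteq u}\delta_v
\leq\sum_u\bigg(\delta_u+\Big(\sum_{v\subseteq u}(\delta_v-\delta_u)^2\Big)^{1/2}\bigg)
\leq k_ip+\sqrt{k_ik_j(s_j-s_i)}.
\]
Substitute this in~\eqref{eq:layers}, divide by $k_j$, and sum over $j$. We have $k_{j-r}/k_j\leq(2/L)^r$ and $\sum_{r\geq1}(2/L)^r\leq4/L$. So the terms $k_ip$ contribute at most $64pJ$, and the terms $k_{j_0}$ contribute at most $1$. For each $r$ we have $\sum_j(s_j-s_{j-r})\leq r$, and hence $\sum_j\sqrt{s_j-s_{j-r}}\leq\sqrt{rJ}$. So the square roots contribute at most $16L\sum_r(2/L)^{r/2}\sqrt{rJ}=O(\sqrt J)$. Finally, $n_{j+1}/k_j=L\kappa_j$. Thus~\eqref{eq:need} yields
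\[
\big(\tfrac13\log L-64\big)\,pJ\leq O(\sqrt J)+L\sum_{j\leq J}\kappa_j.
\]
Since $\log L\geq200$, the lemma follows.
\end{proof}

\subsection{The positive case: choosing the advice}\label{sec:choose}

\begin{proof}[Proof of Theorem~\ref{thm:ml}(i)]
Let $\dim(X)>\alpha$, and take $E$ from Lemma~\ref{lem:chain}. By~\eqref{eq:kappa},
\[
\sum_r\Big(2^{-r/2}+2^{-r}\sum_{j\leq2^r}\kappa_j\Big)\leq O(1)+2\sum_j\frac{\kappa_j}{j}<\infty.
\]
A sublist of a chain is a chain. Splitting a chain by levels and applying the lemma with $J=2^r$, we find $J_0$ such that every chain with all levels above $J_0$ has measure less than $1$. A nonempty $F_{t,j}$ has measure at least $2^{-n_j}$, so for each $j$ only finitely many of these sets are nonempty. Fix $t_0$ such that $F_{t,j}=\emptyset$ whenever $j\leq J_0$ and $t\geq t_0$.

Using $X$, we compute candidates $A_t$ for the advice, starting with $A_{t_0}=000\cdots$. At time $t$, look for the least $j\in[1,t]$ such that the node $v$ of level $j$ containing $A_t$ has $z_v\in F_{t,j}$. If there is none, let $A_{t+1}=A_t$. Otherwise \emph{discard} $v$, and let $A_{t+1}$ be the leftmost sequence to the right of $v$.

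Such a sequence always exists. Indeed, everything to the left of $A_t$ lies in a discarded node. If we ran out of sequences, the finitely many discarded nodes would cover the whole space. Those that are maximal under inclusion are disjoint, were discarded from left to right, and have levels above $J_0$. They would form a chain of measure $1$, which is impossible.

The candidates only move to the right, so they converge to a sequence $A$. For $j\geq2$, let $v$ be the node of level $j$ containing $A$, and let $t\geq\max(j,t_0)$ be least with $A_t\in v$. The candidates never leave $v$ after this. Hence $z_v\notin F_{s,j}$ for all $s\geq t$, which means that
\[
\Theta_s(z_v)=\Theta_t(z_v)\qquad\text{for all }s\geq t.
\]
Each $\Theta_s$ preserves prefixes, so as $j$ varies, these limiting strings are the prefixes $Z\uh n_{j-1}$ of a single sequence $Z$.

We have $Z\leq_h X$. Given $n$ with $n_{j-2}<n\leq n_{j-1}$, the string $A\uh h(n)$ identifies $v$, by~\eqref{eq:use}. We run the process until the time $t$ described above, and output $\Theta_t(z_v)\uh n$.

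Finally, for each $j$ we have $\mu_s(Z\uh n_j)>0$ for all large $s$, and hence for all $s$. So $Z$ belongs to none of the clopen sets $U_s$, and it is Martin-L\"of random.
\end{proof}

\section{Going beyond a single advice sequence}

In Definition~\ref{def:advice}, the advice for a longer output extends the advice for a shorter one. One could instead allow unrelated advice strings for different lengths. Write $Y\leq_h^*X$ if there is a machine $\Phi$ such that, for each $n$, some string $a$ of length $h(n)$ gives $\Phi^X(n,a)=Y\uh n$. Our positive results apply to $\leq_h^*$ as they stand. The leading terms $\log\log n$ and $\log n$ of the two thresholds do not change either.

\begin{proposition}
The conclusion of Theorem~\ref{thm:dim}(ii) holds for $\leq_h^*$ if $\liminf2^{h(n)}/\log n=0$. The conclusion of Theorem~\ref{thm:ml}(ii) holds for $\leq_h^*$ if $\liminf2^{h(n)}(\log n)/n=0$.
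\end{proposition}
\begin{proof}
We keep the two functions $c$ used before, and change only how the rounds in Proposition~\ref{prop:schedule} are formed. If a given round were continued forever, the number of its indices with $m_i\leq n$ would be $\Omega(\log n)$ in the first case and $\Omega(n/\log n)$ in the second. So we can search for an $n$ for which this number is at least $2^{h(n)}$. End the round after $2^{h(n)}$ indices, let $a_i$ run through the strings of length $h(n)$, and put $\psi_i(X)=\Phi^X(n,a_i)\uh m_i$. If $Y\leq_h^*X$ via $\Phi$, then once more every round devoted to $\Phi$ contains an $i$ with $\psi_i(X)=Y\uh m_i$. The rest of the proof is unchanged.
\end{proof}

We end with two questions. For dimension, Theorems~\ref{thm:dim}(ii) and~\ref{thm:average} show that total reductions with random advice have the same threshold as partial reductions with the best advice. For randomness, our total reduction needs $\sum2^{-h(n)}<\infty$, and we have not determined whether this condition is necessary for total reductions or for random advice. We also do not know whether either of our two thresholds can be attained by polynomial-time reductions.

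\end{document}
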